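\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\title{\bf Exact Casimir stress and equilibrium of Euclidean regions in a signature changing spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We calculate exactly the Casimir energy and stress tensor of the real
frequency modes of a massless scalar field on a two dimensional cylinder
with any finite number of Euclidean strips of arbitrary widths. For one
strip, where only an approximate result containing an undetermined
parameter was available, we find the sign of the pressure at every width,
with sharp bounds. The pressure is restoring. The energy has a unique
minimum, at which exactly half of the circle is Euclidean. This reverses
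the earlier prediction that a wide Euclidean region keeps growing. For a
signature changing slab in $3+1$ dimensions we also obtain the exact
energy, and show that it has at least two local minima.
\end{abstract}

\section{Introduction}

Boundaries and interfaces shift the zero point energy of a quantum field,
and the dependence of this shift on their position is the Casimir force
\cite{Casimir,BD}. In one space dimension the force can often be found
exactly. A standard example is the closed string made of pieces with
different tensions \cite{BN}. It has been solved by contour integration
\cite{BE}, and the analysis has been extended to many pieces \cite{many}
and to an open string with different sound velocities \cite{HLN}. Similar
methods apply to metric graphs \cite{HK} and to Sturm--Liouville
operators \cite{KM}. In all these problems the gradient energy is
positive.

Spacetimes whose metric changes signature, first considered in quantum
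cosmology \cite{HHS}, fall outside this class. Junction conditions for a
scalar field on such spacetimes were given by Dray, Manogue and Tucker
\cite{DMT}, and a different set was advocated by Hayward \cite{Hayward}.
Using the former, Darabi, Jafarizadeh and Rezaei-Aghdam \cite{DJR} found
the frequencies of a massless field on a cylinder of circumference $L$
with a Euclidean strip of width $\sigma_0$. The spatial operator of this
model has a leading coefficient which changes sign. The self-adjoint
realizations and spectra of such operators were studied by Hussein
\cite{Hussein}.

The closest work to ours is that of Darabi and Setare \cite{DS}, who
considered the Casimir effect on this cylinder. They split the mode sum
at a frequency $N$ and replaced the upper part of the spectrum by an
arithmetic progression. Their energy densities contain a term
$-13N/[6(L-\sigma_0)]$, although the model does not fix $N$. They left
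the sign of the pressure open for general $\sigma_0$, and argued that the
strip is destabilized and, when $\sigma_0$ is near $L$, spreads toward
the whole circle. The later studies of the Casimir effect with signature
change that we know of \cite{later} concern Dirichlet shells and plates
in de Sitter space, where the field is not transmitted through the
interface. They do not settle this question.

In this paper we keep the junction conditions, the modes and the
subtraction rule of \cite{DS}, and make no approximation. In Sections
2--4 we obtain the energy and the local stress tensor for any finite
number of strips, Eqs.~(\ref{E}) and (\ref{rho}). The contour method used
there is that of \cite{BE,HLN,KM}, taken along a tilted ray as in
\cite{KM}. In Section 5 we derive our main result,
Eqs.~(\ref{main1})--(\ref{main3}): a single strip is pushed toward
$\sigma_0=L/2$ from every other width. In Section 6 we treat a $3+1$
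dimensional version, a direction suggested in \cite{DS}.

\section{Stress tensor and spectrum on a cylinder with Euclidean strips}

We take the metric
\begin{equation}
ds^2=-d\tau^2+g(\sigma)\,d\sigma^2,\qquad \sigma\sim\sigma+L .
\end{equation}
The circle consists of $2n$ consecutive intervals of lengths $\ell_j>0$,
and $g=g_j=(-1)^j$ on the $j$th one. We write $a$ for the total Euclidean
length ($j$ odd) and $b=L-a$ for the total Lorentzian length ($j$ even).
The model of \cite{DJR,DS} has $n=1$ and $a=\sigma_0$.

The action
$\frac12\int[(\partial_\tau\phi)^2-g(\partial_\sigma\phi)^2]\,d\tau\,d\sigma$
leads to
\begin{equation}
\partial_\tau^2\phi+A\phi=0,\qquad A=-\partial_\sigma\, g\,\partial_\sigma ,
\end{equation}
with $\phi$ and $g\,\partial_\sigma\phi$ continuous. These are the
junction conditions of \cite{DS}. The canonically normalized stress
tensor is
\begin{equation}
T_{00}=T^1{}_1=gT_{11}
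=\tfrac12\left[(\partial_\tau\phi)^2+g(\partial_\sigma\phi)^2\right],
\qquad T_{01}=\partial_\tau\phi\,\partial_\sigma\phi .
\label{T}
\end{equation}

On the $j$th interval the equation $Au=\lambda u$, $\lambda=\omega^2$,
reads
\begin{equation}
\partial_\sigma\begin{pmatrix}u\\ gu'\end{pmatrix}
=B_j\begin{pmatrix}u\\ gu'\end{pmatrix},\qquad
B_j=\begin{pmatrix}0&g_j\\-\lambda&0\end{pmatrix}.
\end{equation}
Let $U(\sigma,\sigma')$ be the transfer matrix of this system and put
$M_\sigma=U(\sigma+L,\sigma)$. Then $\det M_\sigma=1$, and the
eigenvalues are the zeros of the entire function
\begin{equation}
F=\tfrac12\tr\left(e^{\ell_{2n}B_{2n}}\cdots e^{\ell_1B_1}\right)-1
=-\tfrac12\det(1-M_\sigma).
\label{F}
\end{equation}
Integration by parts shows that $A$ is symmetric in $L^2(S^1)$ on the
domain $u,gu'\in H^1(S^1)$. Hence $F$ vanishes only at real $\lambda$.
When $F\neq0$, the operator $A-\lambda$ is inverted by the continuous
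kernel
\begin{equation}
{\cal G}(\sigma,\sigma')
=-\left[U(\sigma,\sigma')(1-M_{\sigma'})^{-1}\right]_{12},
\qquad \sigma'<\sigma<\sigma'+L .
\label{Green}
\end{equation}
Therefore $A$ is self-adjoint, with discrete eigenvalues $\lambda_k$ and
real orthonormal eigenfunctions $u_k$.

Write $\partial_j=\partial/\partial\ell_j$. Differentiating the product
in (\ref{F}) gives
\begin{equation}
2\,\partial_\lambda F=-\int_0^L(M_\sigma)_{12}\,d\sigma,\qquad
2\,\partial_jF=g_j(M_\sigma)_{21}-\lambda(M_\sigma)_{12},
\label{dF}
\end{equation}
where in the second formula $\sigma$ is any point of the $j$th interval.
At $\lambda=0$ we have $(M_\sigma)_{12}=b-a$, so that
\begin{equation}
F=\tfrac12L(a-b)\,\omega^2+O(\omega^4).
\label{small}
\end{equation}

For large $\omega$ we use the variables $(u,gu'/\omega)$. A Lorentzian
interval then acts as a rotation through the angle $\ell_j\omega$. A
Euclidean one acts as $e^{\ell_j\omega}\Pi_++e^{-\ell_j\omega}\Pi_-$,
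where $\Pi_\pm$ are the orthogonal projectors on $(1,\mp1)$. A rotation
placed between two factors $\Pi_+$ contributes the cosine of its angle.
Thus, for $|\arg\omega|\le\pi/4$ and some $c>0$,
\begin{equation}
F=\tfrac12e^{a\omega}\Big[\prod_{j\ {\rm even}}\cos\ell_j\omega
+O\big(e^{\,b|\im\omega|-c|\omega|}\big)\Big].
\label{large}
\end{equation}

By (\ref{large}) there are infinitely many positive eigenvalues. Since
$g\to-g$ sends $A$ to $-A$, there are also infinitely many negative ones.
The latter describe modes which grow in $\tau$ and have no ground state.
As in \cite{DJR,DS}, the Casimir energy will mean the energy of the modes
with real $\omega>0$. We return to the growing modes in Section 4.

\section{VEV of the stress tensor as a sum of residues}

We expand the field in the modes
$u_k(\sigma)e^{-i\omega_k\tau}/\sqrt{2\omega_k}$ and insert a cut-off
$e^{-\alpha\omega_k}$ in the vacuum expectation values (VEV). The
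symmetrized $T_{01}$ has zero VEV, because the $u_k$ are real. On the
$j$th interval, Eq.~(\ref{T}) gives
\begin{equation}
\langle T_{00}\rangle_\alpha=\langle T^1{}_1\rangle_\alpha
=\sum_{\omega_k>0}\frac{C_{kj}}{4\omega_k}\,e^{-\alpha\omega_k},
\qquad C_{kj}=\lambda_ku_k^2+g_j(u_k')^2 .
\label{vev}
\end{equation}
The mode equation shows that $C_{kj}$ is constant on the interval.

There is no need to normalize the modes one by one. Letting
$\sigma\to\sigma'$ in (\ref{Green}), we find
\[
{\cal G}\to\frac{(M_\sigma)_{12}}{2F},\qquad
\partial_\sigma\partial_{\sigma'}{\cal G}\to-\frac{(M_\sigma)_{21}}{2F}.
\]
Comparison with (\ref{dF}) yields
\begin{equation}
\int_0^L{\cal G}(\sigma,\sigma)\,d\sigma=-\frac{\partial_\lambda F}{F},
\qquad
(\lambda+g_j\partial_\sigma\partial_{\sigma'})\,{\cal G}\to
-\frac{\partial_jF}{F}.
\end{equation}
The polar part of ${\cal G}$ at an eigenvalue $\mu$ is
$\sum_{\lambda_k=\mu}u_k(\sigma)u_k(\sigma')/(\mu-\lambda)$. The first
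identity therefore shows that the order of a zero of $F$ in $\lambda$
equals the multiplicity of the eigenvalue. The second gives
\begin{equation}
\mathop{\rm Res}_{\lambda=\mu}\frac{\partial_jF}{F}
=\sum_{\lambda_k=\mu}C_{kj}.
\label{res}
\end{equation}
Consequently, even if some levels are degenerate,
\begin{align}
E_\alpha\equiv\frac12\sum_{\omega_k>0}\omega_ke^{-\alpha\omega_k}
&=\frac12\sum_{\omega>0}\mathop{\rm Res}_{\omega}
\left[\omega e^{-\alpha\omega}\,\frac{\partial_\omega F}{F}\right],
\label{sum1}\\
\langle T_{00}\rangle_\alpha
&=\frac12\sum_{\omega>0}\mathop{\rm Res}_{\omega}
\left[e^{-\alpha\omega}\,\frac{\partial_jF}{F}\right].
\label{sum2}
\end{align}

\section{Exact regularization of the VEV}

The function $F$ has infinitely many zeros on the imaginary $\omega$
axis, so we do not rotate the contour that far. We stop at the ray
$\Gamma$ from $0$ to $e^{i\pi/4}\infty$, and define
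\begin{equation}
G(\omega)=2^{n+1}e^{-(a-ib)\omega}F .
\end{equation}
This is a polynomial in $e^{-\ell_j\omega}$ ($j$ odd) and
$e^{i\ell_j\omega}$ ($j$ even), with constant term $1$ by (\ref{large}).
It has no zeros on $\Gamma$ apart from the origin. We take the continuous
branch of $\ln G$ which vanishes at infinity. It decays exponentially, as
do its derivatives, and is only logarithmically singular at $\omega=0$.

Now apply the residue theorem to (\ref{sum1}) and (\ref{sum2}) in the
wedge $|\arg\omega|\le\pi/4$. We close the wedge by vertical segments
which go to infinity and keep a fixed distance from the zeros of the
cosines in (\ref{large}). On these segments both logarithmic derivatives
of $F$ are $O(|\omega|)$, so the cut-off makes their contribution vanish.
The integrand of (\ref{sum1}) is regular at the origin. By (\ref{small}),
so is that of (\ref{sum2}) when $a\ne b$. Both are real on the real axis,
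and hence each sum of residues equals $-\pi^{-1}\im\int_\Gamma$. We
substitute $\ln F=(a-ib)\omega+\ln G+{\rm const}$ and, in the first case,
integrate by parts. The result is
\begin{align}
E_\alpha&=\frac{b}{2\pi\alpha^2}
+\frac1{2\pi}\im\int_\Gamma(1-\alpha\omega)e^{-\alpha\omega}\ln G\,d\omega,
\label{Ea}\\
\langle T_{00}\rangle_\alpha&=\frac{1+g_j}{4\pi\alpha^2}
-\frac1{2\pi}\im\int_\Gamma e^{-\alpha\omega}\,\partial_j\ln G\,d\omega .
\label{Ta}
\end{align}

The rule of \cite{BD,DS} is to subtract the density of the infinitely
large system at the same $\alpha$. If all lengths are multiplied by
$\Lambda\to\infty$, the integral in (\ref{Ta}) is $O(\Lambda^{-2})$. The
subtraction thus removes exactly the first term. This term is the
Minkowski density in a Lorentzian interval and zero in a Euclidean one.
Letting $\alpha\to0$ by dominated convergence, we obtain the Casimir
energy
\begin{equation}
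\boxed{\;E=\frac1{2\pi}\im\int_\Gamma\ln G(\omega)\,d\omega\;}
\label{E}
\end{equation}
and, for $a\neq b$, the energy density and pressure in each interval,
\begin{equation}
\boxed{\;\rho_j\equiv\langle T_{00}\rangle_{\rm ren}
=-\frac{\partial E}{\partial\ell_j},\qquad
p_j\equiv\langle T^1{}_1\rangle_{\rm ren}=\rho_j .\;}
\label{rho}
\end{equation}
Since $E$ is homogeneous of degree $-1$ in the lengths,
$E=\sum_j\ell_j\rho_j$. No energy resides on the hypersurfaces of
signature change.

Equation (\ref{rho}) also shows that the force on the hypersurface
between intervals $j$ and $j+1$, defined by virtual work, is
$p_j-p_{j+1}$. The mechanical pressure is therefore the mixed component
$T^1{}_1$. The component $T_{11}$ used in \cite{DS} has the opposite sign
in a Euclidean region.

It remains to examine $a=b$. In this case there is, besides the constant,
a second zero mode $u_*$, with $u_*'=g$ and zero mean. So $F$ has a
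double zero at $\lambda=0$. For nearby lengths
$F=\lambda(\lambda-\lambda_*)F_1$, where $F_1\neq0$ near $\lambda=0$ and
$\lambda_*$ is real analytic in the $\ell_j$. Equation (\ref{res}) with
$\mu=0$ gives $\partial_j\lambda_*=-g_j/\|u_*\|^2$ at $a=b$, whence
$\lambda_*\sim(a-b)/\|u_*\|^2$. A similar role of the mean of an
indefinite coefficient is known for weighted eigenvalue problems
\cite{BL}. The remaining real modes are enclosed by the wedge with a
small fixed disc about the origin removed. Their contribution
$E_{\rm reg}$ is then real analytic in the lengths. Hence
\begin{equation}
E=E_{\rm reg}+\tfrac12\sqrt{\max(\lambda_*,0)},\qquad
\rho_j\sim\frac{g_j}{4\|u_*\|\sqrt{a-b}}\quad\mbox{as }a-b\to0^+ .
\label{threshold}
\end{equation}
For every arrangement of strips, the energy is continuous at $a=b$ and
rises as a square root when the Euclidean part exceeds half of the
circle.

Finally we consider the growing modes. Their growth rates are the real
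frequencies of the complementary geometry $g\to-g$, whose quantities we
mark by a tilde. We have $\tilde F(\omega)=F(i\omega)$, and
$i\bar\omega=\omega$ on $\Gamma$. It follows that
$\tilde G=\overline G$ on $\Gamma$, and so
\begin{equation}
\frac1{2\pi i}\int_\Gamma\ln G\,d\omega=E-i\tilde E .
\end{equation}
The right-hand side is the renormalized value of
$\frac12\sum_k(\lambda_k-i0)^{1/2}$, taken over the whole spectrum. Thus
including the growing modes with the Feynman prescription leaves
(\ref{E}) as the real part of the energy.

\section{Energy density and pressure for a single Euclidean strip}

We now put $n=1$, $a=\sigma_0$, $b=L-\sigma_0$, and use the variables
$x=a/b$ and $y=b\omega$. Then $F=\cosh xy\,\cos y-1$, in agreement with
\cite{DJR}, and
\[
G=(1+e^{-2xy})\left(1-2e^{iy}\sech xy+e^{2iy}\right).
\]
The logarithm of the first factor has a real integral, as is seen by
rotating $\Gamma$ to the real axis. Therefore $E=f(x)/b$, with
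\begin{equation}
f(x)=\frac1{2\pi}\im\int_\Gamma
\ln\left(1-2e^{iy}\sech xy+e^{2iy}\right)dy,
\label{fint}
\end{equation}
and the Euclidean and Lorentzian densities are
\begin{equation}
\rho^E=p^E=-\frac{f'(x)}{b^2},\qquad
\rho^L=p^L=\frac{f(x)+xf'(x)}{b^2}.
\label{rhof}
\end{equation}

We also need a series for $f$. Let $\gd z=\arctan\sinh z$, so that
$\cos\gd z=\gd'z=\sech z$. The equation $F=0$ is equivalent to
$y\pm\gd(xy)\in2\pi{\mathbb Z}$. For $y>0$ the function $y+\gd(xy)$ is
increasing. The function $y-\gd(xy)$ is strictly convex, exceeds
$-\pi/2$, and starts from $0$ with slope $1-x$. The positive roots are
therefore simple, and are the unique solutions of
\begin{equation}
y_{2m-1}=2\pi m-\gd z_{2m-1},\qquad y_{2m}=2\pi m+\gd z_{2m},
\qquad z_k\equiv xy_k,
\label{roots}
\end{equation}
for $m\ge1$, together with one root $y_0=\gd z_0$ when $x>1$. For
$x\le1$ we set $y_0=0$. In all cases
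\begin{equation}
y_k=c_k-(-1)^kd_k,\qquad c_k=(k+\tfrac12)\pi,\qquad
d_k=2\arctan e^{-z_k}.
\end{equation}
The $d_k$ decay exponentially, and
$\frac12\sum_{k\geq0}c_ke^{-\alpha c_k}
=\frac1{2\pi\alpha^2}+\frac\pi{48}+O(\alpha^2)$. Comparing with
(\ref{Ea}), and then differentiating (\ref{roots}) for $x\ne1$, we find
\begin{equation}
f=\frac\pi{48}-\frac12\sum_{k\ge0}(-1)^kd_k,\qquad
xf'=\frac12\sum_{k\ge0}(-1)^kh_k,
\label{series}
\end{equation}
where
\[
h_k=\frac{z_k}{\cosh z_k-(-1)^kx}.
\]
The denominators are positive, since $y-\gd(xy)$ has positive slope at
the roots. Both series converge locally uniformly. We determine the sign
of $f'$ in three ranges of $x$.

\medskip
\noindent{\it i) The range $x>1$.} The function $z/(\cosh z-1)$ is
decreasing, so for every $m\geq0$
\begin{equation}
h_{2m}>\frac{z_{2m}}{\cosh z_{2m}-1}
>\frac{z_{2m+1}}{\cosh z_{2m+1}-1}>h_{2m+1}.
\end{equation}
Hence $f'>0$. Next let $D(z)=z/(\cosh z-1)-2\arctan e^{-z}$. Since
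$z\coth(z/2)>2$,
\[
D'(z)=\frac{1-z\coth(z/2)}{\cosh z-1}+\frac1{\cosh z}<0 .
\]
It follows that
$h_{2m}-d_{2m}>D(z_{2m})>D(z_{2m+1})>h_{2m+1}-d_{2m+1}$. By
(\ref{series}), $f+xf'>\pi/48$.

\medskip
\noindent{\it ii) The range $0.3\le x<1$.} Here $h_0=0$, and $f'<0$ will
follow from $h_{2m-1}>h_{2m}$ for all $m\ge1$. Put $z_-=z_{2m-1}$,
$z_+=z_{2m}$ and $q(z)=z^{-1}\cosh z$. The required inequality is
\begin{equation}
\frac{q(z_+)-q(z_-)}{x}>\frac1{z_+}+\frac1{z_-}.
\label{pair}
\end{equation}
With $t=2\pi mx$ we have $z_\pm=t\pm x\gd z_\pm$, so $z_+>t>1.88$. Also
$z_->1.5$, for otherwise $\gd z_-<1.14$, which would give
$z_->0.3(2\pi-1.14)>1.5$. The right-hand side of (\ref{pair}) is
therefore less than $1.2$. Since $q$ is convex, the left-hand side is at
least
\begin{align*}
q'(t)\gd z_++q'(z_-)\gd z_-&>q'(1.88)\gd(1.88)+q'(1.5)\gd(1.5)\\
&>0.75\times1.26+0.37\times1.13>1.36 .
\end{align*}
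This proves (\ref{pair}).

\medskip
\noindent{\it iii) The range $0<x\le0.3$.} For small $x$ the pairs in
(\ref{series}) no longer have a common sign, and we use the integral
instead. Put $y=(1+i)r$ and $w=xy$, so that $w^2=i\nu$ with
$\nu=2x^2r^2$. From (\ref{fint}),
\begin{equation}
-2\pi f'=\int_0^\infty(\re K+\im K)\,dr,\qquad
K=\frac{y\tanh w}{1-\cosh w\cos y}.
\label{K}
\end{equation}
We shall show that $K$ lies in the first quadrant for $r\le\pi$, and that
this part of the integral outweighs the rest. We factorize
\begin{equation}
K=\frac{x}{PQ(1-\xi)},\qquad \xi=\frac{x^2R}{P},
\end{equation}
where
\begin{align*}
P&=\frac{1-\cos y}{y^2}
=\frac12\prod_{m\ge1}\Big(1-\frac{ir^2}{2\pi^2m^2}\Big)^2,\\
Q&=\cosh w\cdot w\coth w
=\prod_{m\ge1}s_{m-1/2}\cdot\prod_{m\ge1}\frac{s_{m-1/2}}{s_m},\\
R&=\frac{1-\sech w}{w^2}
=\frac12\prod_{m\ge1}\frac{s_{2m}^2}{s_{2m-3/2}\,s_{2m-1/2}},
\qquad s_\beta\equiv1+\frac{i\nu}{\pi^2\beta^2}.
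\end{align*}
These products show that $|P|\ge\frac12\ge|R|$, so that $|\xi|\le x^2$.
They also show that $|\cosh w|$ and $|w\coth w|$ increase with $r$,
starting from $1$. In particular
\begin{equation}
|K|\le\frac{x}{(1-x^2)|P|}.
\label{Kbound}
\end{equation}
Furthermore, $F/y^2$ is an entire function of $y^2$ of order $\frac12$,
with real zeros only. By Hadamard's factorization its modulus increases
along the imaginary $y^2$ axis. Hence $|K|=x/|w\coth w\cdot F/y^2|$ is a
decreasing function of $r$.

Now let $0\le r\le\pi$, and consider the phases $\theta=-\arg P$,
$\gamma=\arg Q$ and $\chi=-\arg(1-\xi)$, all equal to zero at $r=0$. The
function $\theta=2\sum_m\arctan[r^2/(2\pi^2m^2)]$ is increasing and
concave in $r^2$. It equals $\pi/2$ at $r=\pi$, because
$\sum_m\arctan[1/(2m^2)]=\pi/4$. Thus
\begin{equation}
\frac{r^2}{2\pi}\le\theta\le\min\Big(\frac{r^2}6,\frac\pi2\Big).
\end{equation}
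The products give $0\le\arg\cosh w\le\nu/2$ and
$0\le\arg(w\coth w)\le\nu/3$. Since $4\nu/\pi^2<1$, we get
\begin{equation}
\frac\nu\pi\le\arctan\frac{4\nu}{\pi^2}\le\gamma\le\frac{5\nu}6
\le0.15\,r^2\le\theta .
\end{equation}
They also give $0\le-\arg R\le\arg\cosh w\le\gamma$. Therefore
$0\le\arg\xi\le\theta$, and
\begin{equation}
0\le\chi\le\frac{x^2\theta}{1-x^2}\le\frac{\nu}{12(1-x^2)}\le\gamma .
\end{equation}
Consequently $\arg K=\theta+\chi-\gamma$ lies in $[0,\pi/2]$, so that
$\re K+\im K\ge|K|$. If $K_\pi$ denotes the value of $|K|$ at $r=\pi$,
the interval $[0,\pi]$ contributes at least $\pi K_\pi$ to (\ref{K}).

For $r\ge\pi$ we write $|K|=2xr^2/(|Q|\,|\cos y-\sech w|)$. Here $|Q|$ is
increasing, $|\sech w|\le1$ and $|\cos y|\ge\sinh r$, while
$|\cos y|=\cosh\pi$ at $r=\pi$. Hence
\[
\frac{|K|}{K_\pi}\le\frac{r^2}{\pi^2}\,\frac{\cosh\pi+1}{\sinh r-1}
\le\frac{r^2}{\pi^2}\,\frac{\cosh\pi+1}{\sinh\pi-1}\,e^{\pi-r}.
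\]
The modulus of the rest of the integral (\ref{K}) is then at most
\begin{equation}
\sqrt2\;\frac{\cosh\pi+1}{\sinh\pi-1}\;\frac{\pi^2+2\pi+2}{\pi^2}\,K_\pi
<3.11\,K_\pi<\pi K_\pi .
\end{equation}
So $f'<0$ in this range as well.

\medskip
The $x$ derivative of the logarithm in (\ref{fint}) is $-K$. By
(\ref{Kbound}), as $x\to0$ this logarithm differs from $2\ln(1-e^{iy})$
by $O(x^2/|P|)$, and $1/|P|$ decays exponentially. Rotating the limiting
integral to the imaginary axis, we find
\begin{equation}
f(x)=-\frac\pi6+O(x^2),\qquad f'(x)=O(x).
\label{f0}
\end{equation}
This reproduces the energy $-\pi/(6L)$ of the Lorentzian cylinder
\cite{BD}. Together with ii) and iii), it also shows that
$f+xf'<f<-\pi/6$ for $0<x<1$.

We can now state the result. The net pressure, counted positive when it
enlarges the Euclidean region, is ${\cal P}=p^E-p^L=-dE/d\sigma_0$ at
fixed $L$. From (\ref{rhof}),
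\begin{align}
0<\sigma_0<L/2:&\qquad \rho^E>0,\qquad
\rho^L<-\frac{\pi}{6(L-\sigma_0)^2},
\label{main1}\\
L/2<\sigma_0<L:&\qquad \rho^E<0,\qquad
\rho^L>\frac{\pi}{48(L-\sigma_0)^2},
\label{main2}
\end{align}
and therefore
\begin{equation}
\boxed{\;
\begin{aligned}
{\cal P}&>\frac{\pi}{6(L-\sigma_0)^2}&&\mbox{for }0<\sigma_0<L/2,\\
{\cal P}&<-\frac{\pi}{48(L-\sigma_0)^2}&&\mbox{for }L/2<\sigma_0<L .
\end{aligned}\;}
\label{main3}
\end{equation}
Neither constant can be improved. The first is approached as
$\sigma_0\to0$, by (\ref{f0}). The second is approached as
$\sigma_0\to L$, where the sums in (\ref{series}) are exponentially
small.

Each of the two regions thus pushes the hypersurfaces toward equal
widths. Since $E$ is continuous, {\it it has exactly one minimum, at
$\sigma_0=L/2$}. There the frequency equation is $\cos y\cosh y=1$,
familiar from the vibrating beam, with roots
$4.7300,\ 7.8532,\ 10.9956,\dots$. Equation (\ref{series}) gives
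\begin{equation}
E_{\min}=\frac1L\Big(-\frac{11\pi}{24}+d_1-d_2+d_3-\cdots\Big)
\approx-\frac{1.423}{L}.
\end{equation}
The minimum is a cusp. By (\ref{threshold}), with $\|u_*\|^2=L^3/48$, the
pressure has a finite positive limit from the left, while from the right
${\cal P}\sim-[12/(L^3(2\sigma_0-L))]^{1/2}$.

The limit $\sigma_0\to L$ can be compared directly with \cite{DS}, where
both densities are dominated by $-\pi/[6(L-\sigma_0)^2]$. We find instead
that $\rho^E$ is exponentially small and that
$\rho^L\sim+\pi/[48(L-\sigma_0)^2]$. The reason is that the frequencies
approach $(k+\frac12)\pi/b$, and such a half-integer spectrum has
positive Casimir energy. Because $\rho^E$ is negligible in this limit,
the reversal of the force does not depend on whether $T_{11}$ or
$T^1{}_1$ is called the pressure.

\section{Casimir energy of a slab in $3+1$ dimensions}

Let us add two flat directions,
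\begin{equation}
ds^2=-d\tau^2+g(\sigma)\,d\sigma^2+dX^2+dY^2 ,
\end{equation}
and keep the same junction conditions. The strips become slabs of
Kleinian signature $(-,-,+,+)$, whose effect on wave propagation was
studied by Alty \cite{Alty}. The frequencies are
$\Omega=(\lambda_k+{\bf k}_\perp^2)^{1/2}$. We define the energy per unit
area by zeta regularization of the real ones. Each eigenvalue contributes
$(4\pi)^{-1}\int\Omega^{2-s}d\Omega$. For $\lambda_k\le0$ the integral
runs over $(0,\infty)$. It contains no scale and does not depend on the
geometry, and we drop it as usual. For $\lambda_k>0$ it starts at
$\omega_k$, and continuation to $s=0$ gives
\[
{\cal E}=-\frac{\zeta(-3)}{12\pi},\qquad
\zeta(s)=\sum_{\omega_k>0}\omega_k^{-s}.
\]
The contour argument of Section 4 yields
\[
\sum_{\omega_k>0}\omega_k^3e^{-\alpha\omega_k}
=\frac{6b}{\pi\alpha^4}
+\frac3\pi\im\int_\Gamma\omega^2\ln G\,d\omega+O(\alpha).
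\]
By Mellin transformation the constant term is $\zeta(-3)$. Thus, for any
number of slabs,
\begin{equation}
{\cal E}=-\frac1{4\pi^2}\im\int_\Gamma\omega^2\ln G(\omega)\,d\omega .
\label{E4}
\end{equation}

For one slab, the steps which led to (\ref{series}), with the Hurwitz
value $\zeta_H(-3,\frac12)=-7/960$, give
\begin{equation}
{\cal E}=\frac{(1+x)^3\,W(x)}{12\pi L^3},\qquad
W(x)=\frac{7\pi^3}{960}+\sum_{k\ge0}(c_k^3-y_k^3).
\label{W}
\end{equation}
The function $W$ is continuous. Applying (\ref{Kbound}) to (\ref{E4}), we
also find
\begin{equation}
{\cal E}=-\frac{\pi^2}{90L^3}\left[1+3x+O(x^2)\right],\qquad x\to0 .
\label{E40}
\end{equation}

Now let $x\ge1$. The even terms of the sum in (\ref{W}) are positive. For
odd $k$ we have $d_k\le2e^{-xc_k}<0.018$, so that
\begin{equation}
\sum_{k\ {\rm odd}}(y_k^3-c_k^3)
\le6\sum_{k\ {\rm odd}}(c_k+0.018)^2e^{-xc_k}<136\,e^{-3\pi x/2}.
\label{odd}
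\end{equation}
This is less than $5.9\,e^{-\pi x/2}$, which in turn is less than $1.23$.
If $y_0\le1.3$, the term $k=0$ exceeds $1.67$. If $y_0>1.3$, it equals
$d_0(c_0^2+c_0y_0+y_0^2)>6.1\,e^{-\pi x/2}$, because
$d_0\ge e^{-z_0}$. In either case it outweighs (\ref{odd}), and therefore
\begin{equation}
{\cal E}>\frac{7\pi^2}{11520\,(L-\sigma_0)^3}>0
\qquad\mbox{for }\sigma_0\ge L/2 .
\label{E4pos}
\end{equation}
Equations (\ref{E40}) and (\ref{E4pos}) show that {\it the energy attains
its absolute minimum at some $\sigma_0$ with $0<\sigma_0<L/2$}.

To find a second minimum we compare two values of $x$. Recall that for
$x>1$ we have $F>0$ on $(0,y_0)$ and $F<0$ on $(y_0,y_1)$. At $x=3/2$ the
inequality $\cos1.3\,\cosh1.95<1$ gives $y_0<1.3$. Hence
$W>0.22+1.67-0.12$ and $(1+x)^3W>27$. At $x=3$ the inequality
$\cos1.55\,\cosh4.65>1$ gives $y_0>1.55$, so the term $k=0$ is less than
$0.152$. Each further even term is at most $6c_k^2e^{-3\pi k}$, and their
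sum is less than $10^{-5}$. Hence $W<0.38$ and $(1+x)^3W<25$. Since
${\cal E}\to+\infty$ as $\sigma_0\to L$ by (\ref{E4pos}), {\it there is
another local minimum, of positive energy, with $3L/5<\sigma_0<L$}.

\section{Conclusion}

We have obtained the renormalized energy and stress tensor on a cylinder
with arbitrarily many Euclidean strips from a single convergent integral,
which contains no auxiliary parameter. For one strip the Casimir pressure
enlarges a narrow Euclidean region and compresses a wide one. The two
tendencies meet exactly at $\sigma_0=L/2$, where a growing mode turns
into an oscillating one and its zero point energy forms a square root
barrier. The back reaction between width and spectrum discussed in
\cite{DS} therefore has a unique static equilibrium. In $3+1$ dimensions
a thin Lorentzian layer again resists compression, and a single slab has
both a stable and a metastable width.

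Stability here refers to displacements of the hypersurfaces at fixed $L$
and with a fixed number of strips, under the stress of the real frequency
modes. It does not remove the growing modes, which are present for every
width. A time dependent treatment of the hypersurfaces would require a
choice of state for those modes. We have also not classified the
equilibria of several strips, nor shown that the slab has only two
minima. Equations (\ref{E}) and (\ref{E4}) reduce both questions to the
study of explicit integrals.

\end{document}
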